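# Flexible Queueing Architectures in Heavy Traffic: The Exact Cost of Limited Flexibility

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $n$ queues and $n$ servers joined by a bipartite graph of average degree at most $d$. The graph is chosen before the arrival rates are known, and the rates may be any numbers in $[0,u]$ with sum $\rho n$. Tsitsiklis and Xu studied this design problem for fixed $\rho$ and left heavy traffic open. For $1\ll u\ll d/\ln^3 d$, we locate the load at which every design fails. Throughout the critical window below that load, we find the smallest worst-case delay attainable by any graph and any scheduling policy, up to a factor $1+o(1)$. Limited flexibility costs $(n/d)\ln u$ servers, and the delay is an explicit function of the spare capacity that remains. A random graph under a greedy first-come first-served rule attains the optimum. In the Halfin–Whitt regime, the delay of full flexibility is attainable if and only if $d\gg\sqrt n\ln u$. We also prove an exponential delay bound that is uniform in the system size, the degree and the load.

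## 1. Introduction

Large service systems run close to capacity, and pooling is what allows them to do so. A pool of $n$ interchangeable servers needs only about $\sqrt n$ spare servers to keep waiting times of order $1/\sqrt n$ [HW81]. In practice each type of job can use only some of the servers, and these must be chosen before demand is known.

Tsitsiklis and Xu [TX17] showed that this restriction does little harm at a fixed traffic intensity $\rho<1$. An expander of degree $d\gg\ln n$, run with a batching policy, has delay $O(\ln n/d)$ for all arrival rates up to a constant multiple of $d$. They closed by asking what happens when $\rho$ and $n$ scale together, as in the Halfin–Whitt regime, and they left both the formulation and the method open. We formulate this as a minimax problem and solve it in its critical regime.

**Two Costs of Limited Flexibility.** Suppose that each queue is connected to $d$ servers and may receive jobs at any rate up to $u$. Two effects appear in heavy traffic.

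**1. Lost Servers.** A random set of $a$ servers has no edge to about $ne^{-ad/n}$ of the queues. If $a=(n/d)\ln u$, these queues are numerous enough to carry the whole load. When they do, the $a$ servers are useless.

**2. Mismatch.** A job can wait while servers it cannot use are idle. About $n/d$ idle servers are needed before a typical job finds a compatible one. This scale competes with the usual fluctuation scale $\sqrt n$.

**Preview of Main Results.** We show that these two effects account for the optimal delay exactly (Theorem 3.3). The lower bound covers every graph and every policy, including policies that know the arrival rates. The matching upper bound uses a random graph and a greedy policy with no parameters. A second result (Theorem 3.5) is non-asymptotic. It determines the necessary degree up to a constant factor, and shows that delay falls exponentially beyond that degree.

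### 1.1. Motivating Applications

In a content delivery system, $d$ is the number of replicas of an item and $u$ bounds its popularity. In a call center, $d$ is the number of agents trained for a call type [WW05]. For an offered load $R$, square-root staffing prescribes $R+\beta\sqrt R$ servers. When $d\gg\sqrt R$, Theorem 3.3 shows that the same delay can be guaranteed against all demand patterns with
$$R+\beta\sqrt R+\frac Rd\ln u$$
servers. No design needs fewer, up to $o(\sqrt R)$.

### 1.2. Related Research

Sparse designs for one-shot allocation go back to [JG95]. Expanders were introduced there for worst-case demand in [CTZ11] and for random demand in [CZZ15]. The sharp degree for random demand was recently found in [LNWX26]. These models have no queueing.

The closest dynamic results concern join-the-shortest-queue on graphs. Mukherjee, Borst and van Leeuwaarden [MBL18] prove that, with equal arrival rates, a random graph of degree $d\gg\sqrt n\ln n$ has the same Halfin–Whitt diffusion limit as the complete graph. Weng, Zhou and Srikant [WZS20] obtain vanishing delay with finite buffers and degree $\gg(1-\rho)^{-2}$, for unequal rates, on a graph built from those rates. Goldsztajn and Ferragut [GF25] show that this policy needs a diverging degree. Heavy traffic on a fixed graph is treated in [CBL20]. We know of no earlier result that identifies the optimal delay over all graphs and policies.

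We use several existing ideas. The upper bounds start from the product form of Adan and Weiss [AW14]; see also [AKRW18, GR20]. The count of lost servers is the convexity argument of [KST54], familiar from the theory of dispersers [RT00]. Charging a match to the later of its two parties is an idea from dynamic matching [AAGK17]. The first delay formula in Table 1 agrees with the large-$d$ limit of the mean-field formula for least-workload routing among $d$ sampled servers [HV18, ABV18]. The main new steps are Lemma 4.4, which controls congestion at small sets of queues, and Lemma 5.3, which shows that every nearly optimal graph contains a quasirandom hard instance.

**Organization of the Paper.** Section 2 gives the model and Section 3 the results. Section 4 analyzes the greedy policy, and Section 5 proves the lower bound. Section 6 lists open problems. The longer technical proofs are in Appendix A.

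## 2. Model and Metrics

### 2.1. Queueing Model and Interconnection Topologies

**The Model.** We use the model of [TX17]. An architecture is a bipartite graph $g$ between a set $I$ of $n$ queues and a set $J$ of $n$ servers. Queue $i$ receives an independent Poisson stream of rate $\lambda_i$. Job sizes are independent and exponential with mean 1, and servers work at unit speed. A job must be served, without preemption, by a neighbor of its queue. The system starts empty.

A policy is any causal rule for starting services. It may randomize, leave servers idle, and know $\lambda$. It does not see job sizes in advance.

**The Greedy Policy.** Under *FCFS-ALIS*, a server that finishes a job takes the oldest compatible waiting job. An arriving job takes the compatible server that has been idle longest, if there is one.

### 2.2. Performance Metrics

**Arrival Rates.** For $u\ge1$ and $1/2\le\rho<1$, let
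$$\mathbf\Lambda(u,\rho)=\Big\{\lambda\in[0,u]^I:\ \sum_i\lambda_i=\rho n\Big\}.$$

**Delay.** Let $Q(t)$ be the number of waiting jobs and $K(t)$ the number of idle servers. Define
$$\mathbb E(W\mid\lambda,g,\pi)=\limsup_{\mathcal T\to\infty}\frac1{\rho n\mathcal T}\int_0^{\mathcal T}\mathbb E\,Q(t)\,dt .$$
By Little's law, this is the steady-state mean waiting time under FCFS-ALIS. For any policy it is at most the per-job measure of [TX17], so our lower bounds apply to that measure too. The *minimax delay* is
$$W^*=\inf_g\ \sup_{\lambda\in\mathbf\Lambda(u,\rho)}\ \inf_\pi\ \mathbb E(W\mid\lambda,g,\pi),$$
where $g$ ranges over graphs of average degree at most $d$, for an integer $d\le n$.

### 2.3. Notation

We write $\Gamma(S)$ for the neighbors of a set $S$, and $\lambda(S)=\sum_{i\in S}\lambda_i$. For $A\subset J$, the set of queues with no neighbor in $A$ is $\mathcal U(A)$. The relation $f\ll h$ means $f/h\to0$, and $x^\pm=\max\{\pm x,0\}$. Throughout,
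$$\kappa=(1-\rho)n,\qquad N=\frac nd,\qquad a_0=N\ln u,\qquad b=\kappa-a_0,\qquad\omega=\max\{\sqrt n,N\}.$$
Thus $\kappa$ is the nominal spare capacity, and $b$ is what remains after $a_0$ servers are lost.

A pair $(S,A)$ is *separated* if $S\subset\mathcal U(A)$ and $|S|\ge n/u$. Spreading the load evenly over $S$ then gives a vector in $\mathbf\Lambda(u,\rho)$ under which the servers in $A$ never work. If also $|A|\ge\kappa$, at most $\rho n$ servers face the load $\rho n$, and every policy has infinite delay.

## 3. Main Results: Optimal Delay of Flexible Architectures

Table 1 summarizes the main theorem. In it,
$$H(\beta)=\frac1{\beta\,\big(1+\beta\Phi(\beta)/\varphi(\beta)\big)}$$
is the Halfin–Whitt delay constant of the $M/M/n$ queue, where $\Phi$ and $\varphi$ are the standard normal distribution function and density.

| Degree | Critical scaling | Minimax delay |
|---|---|---|
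| $d\ll\sqrt n$ | $(1-\rho)d-\ln u\to\beta$ | $\dfrac1d\ln\dfrac1{1-e^{-\beta}}$ |
| $d$ of order $\sqrt n$ | $b/\omega\to\beta$ | $(\omega/n)\,\Psi$, with $\Psi$ as in (3.4) |
| $d\gg\sqrt n$ | $b/\sqrt n\to\beta$ | $H(\beta)/\sqrt n$ |

*Table 1. Minimax delay for $\beta>0$, up to a factor $1+o(1)$. For $\beta<0$ the delay is infinite.*

### 3.1. Preliminaries

**Definition 3.1.** A graph is a *uniform expander of degree $d$* if every queue has at most $d$ neighbors and the following two conditions hold.

1. For every $S\subset I$,
$$|\Gamma(S)|\ge\tfrac14\min\{d|S|,n\}.\tag{3.1}$$
2. For every $A\subset J$ of size $l\ge1$, and every $\theta>0$,
$$|\mathcal U(A)|\le ne^{\theta-l/N}+\frac{2l}\theta\ln\frac{en}l.\tag{3.2}$$

The choice $\theta=l/(2N)$ in (3.2) gives
$$|\mathcal U(A)|\le ne^{-l/(2N)}+4N\ln(en/l).\tag{3.3}$$

**Lemma 3.2.** *Let $10\le d\le n$, and let each queue choose $d$ servers independently and uniformly, with replacement. The result is a uniform expander of degree $d$ with probability at least $1-1/n-3d2^{-d}$.*

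The proof is in Appendix A.1.

### 3.2. The Critical Regime

Let $n\to\infty$, with $d$, $u$ and $\rho$ depending on $n$. After passing to a subsequence, we may assume that
$$N/\omega\to\nu,\qquad\sqrt n/\omega\to\sigma,\qquad b/\omega\to\beta\in[-\infty,\infty].$$
Note that $\max\{\nu,\sigma\}=1$. Put
$$x_\nu(z)=\nu\ln(1+e^{-z/\nu})\quad(\nu>0),\qquad x_0(z)=z^-.$$
The function $x_\nu(z)$ is nonincreasing, and $z+x_\nu(z)$ is nondecreasing.

For $0<\beta<\infty$, define a random variable $Z^*$ as follows. If $\sigma>0$, it has density
$$p^*(z)\propto\exp\Big(\sigma^{-2}\int_0^z\big(x_\nu(v)-\beta\big)\,dv\Big).$$
If $\sigma=0$, it is the constant that solves $x_\nu(z)=\beta$. Let
$$\Psi=\mathbb E\big[Z^*+x_\nu(Z^*)\big].\tag{3.4}$$
Direct calculation gives $\Psi=H(\beta)$ when $\nu=0$, and $\Psi=-\ln(1-e^{-\beta})$ when $\sigma=0$.

**Theorem 3.3 (Minimax Delay).** *Suppose that $d\to\infty$ and $1\ll u\ll d/\ln^3d$.*

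*(a) If $\beta<0$, then $W^*=\infty$ for all large $n$.*

*(b) If $0<\beta<\infty$, then $W^*=(1+o(1))\,\Psi\,\omega/n$.*

*(c) If $\beta=\infty$, then $W^*=o(\omega/n)$.*

*In (b) and (c), FCFS-ALIS on any uniform expander of degree $d$ achieves the stated delay, uniformly over $\mathbf\Lambda(u,\rho)$.*

The optimal design does not depend on $\lambda$, $u$ or $\rho$. Knowing the rates, batching jobs and idling on purpose bring no first-order gain in the worst case.

**Corollary 3.4 (Halfin–Whitt Regime).** *Let $(1-\rho)\sqrt n\to\beta_0\in(0,\infty)$ and $1\ll u\ll\sqrt n/\ln^3n$. Suppose that $d/(\sqrt n\ln u)\to\alpha\in(0,\infty]$. If $\alpha\beta_0<1$, then $W^*=\infty$ for large $n$. If $\alpha\beta_0>1$, then*
$$\sqrt n\,W^*\to H(\beta_0-1/\alpha).$$

This is the case $\nu=0$ of the theorem. The function $H$ is strictly decreasing, and $W^*$ is nonincreasing in $d$. Hence the delay of full flexibility is asymptotically attainable exactly when $d\gg\sqrt n\ln u$.

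**Remark.** The assumption $u\to\infty$ is used only for the lower bound in (b), and only when $\nu>0$.

### 3.3. A Bound That Is Uniform in the Load

**Theorem 3.5 (Degree and Delay at Every Load).** *There are absolute constants $c,C>0$ such that the following holds. Let $u\ge2$ and $1/2\le\rho<1$, and put*
$$d^*=\max\Big\{\frac{\ln u}{1-\rho},\ u\ln\frac1{1-\rho}\Big\}.$$

*(a) If $Cd^*\le d\le n$, then FCFS-ALIS on any uniform expander of degree $d$ satisfies*
$$\sup_{\lambda\in\mathbf\Lambda(u,\rho)}\mathbb E(W)\le\frac Cd\,e^{-c(1-\rho)d}+\frac C{(1-\rho)n}\,e^{-c(1-\rho)^2n}.$$

*(b) If $d\le\min\{d^*/8,\ n/4\}$, then $W^*=\infty$.*

The proof is in Appendix A.4. The second term in (a) has the form of the $M/M/n$ delay.

For fixed $\rho$, part (a) also bears on the three numbered questions of [TX17]. At all loads in $[1/2,\rho]$, the degree need not grow with $n$, the delay is exponentially small in $d$ with $u$ proportional to $d$, and a greedy policy suffices.

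## 4. Analysis of the Greedy Policy

### 4.1. The Main Idea

The difference $Q-K$ changes only at arrivals and departures, at rates that depend on the graph only through $K$. So it is enough to know how many jobs can be waiting when $K$ servers are idle.

By (3.2), a set of $a_0+x$ idle servers leaves at most a fraction of about $e^{-x/N}$ of the traffic uncovered. The product form turns this into the approximate bound $Q\le-N\ln(1-e^{-x/N})$.

The difficulty is that (3.2) has an error term, because some small sets of queues are poorly covered. Summing this error over the product form would cost a factor of at least $u$. Lemma 4.4 removes this loss.

### 4.2. The Stationary Distribution

Fix a uniform expander and a vector $\lambda\in\mathbf\Lambda(u,\rho)$. For $A\subset J$, let
$$\Delta(A)=n-|A|-\lambda(\mathcal U(A)).$$
Call $\lambda$ *feasible* if $\Delta(A)>0$ for every $A\ne J$. This inequality is automatic when $|A|<\kappa$.

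Call a server *inactive* if all its neighbors have rate zero. List the servers as $\mathbf j=(j_1,\dots,j_n)$ in the following order:

1. the inactive servers, in a fixed order;
2. the other idle servers, longest idle first;
3. the busy servers, from the one serving the youngest job to the one serving the oldest.

For $K\le l<n$, let $q_l$ count the waiting jobs that are younger than the job at $j_{l+1}$ and, if $l>K$, older than the job at $j_l$. Set $q_l=0$ for $l<K$. Then $Q=\sum_lq_l$. We write $Q_{\le l}$ and $Q_{\ge l}$ for the partial sums. Define
$$G_l=\lambda\big(\mathcal U(\{j_1,\dots,j_l\})\big),\qquad F_l=\rho n-G_l,\qquad\Delta_l=n-l-G_l.$$

**Theorem 4.1 (Adan and Weiss [AW14]; restated in [AKRW18, Section 2.2]).** *If $\lambda$ is feasible, then $(\mathbf j,K,(q_l))$ is an ergodic Markov chain, with stationary probabilities proportional to*
$$\prod_{l\le K:\ F_l>0}\frac1{F_l}\ \prod_{l=K}^{n-1}\frac{G_l^{\,q_l}}{(n-l)^{q_l+1}}.$$

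Here the cited theorem is applied to the system without its inactive servers. The rest of this section concerns the stationary law. Given $(\mathbf j,K)$, the $q_l$ with $l\ge K$ are independent and geometric with means $G_l/\Delta_l$. Summing them out shows that $w_k=\mathbb P(K=k\mid\mathbf j)$ satisfies
$$w_k\Delta_k=w_{k+1}F_{k+1},\qquad0\le k<n.\tag{4.1}$$

### 4.3. The Number of Idle Servers

**Lemma 4.2.** *Let $\lambda$ be feasible.*

*(a) We have $\mathbb EK=\kappa$, $\operatorname{Var}K\le n$, and $\mathbb Ee^{\theta(\kappa-K)}\le e^{n\theta^2}$ for $0\le\theta\le1$.*

*(b) Let $l_0<\kappa$ be an integer and put $r=n/(\kappa-l_0)$. Then*
$$\mathbb EQ_{\le l_0}\le r\,\mathbb P(K\le l_0),\qquad\mathbb EQ_{\le l_0}^2\le r(1+2r).$$

*Proof.* We have $\Delta_k-F_k=\kappa-k$ and $F_0=\Delta_n=0$. So (4.1) gives, for every function $f$,
$$\mathbb E[(\kappa-K)f(K)\mid\mathbf j]=\mathbb E\big[F_K\big(f(K-1)-f(K)\big)\mid\mathbf j\big].\tag{4.2}$$
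The choices $f=1$ and $f(k)=\kappa-k$ give the mean and the variance. The choice $f(k)=e^{\theta(\kappa-k)}$ shows that the derivative of $\ln\mathbb Ee^{\theta(\kappa-K)}$ is at most $n(e^\theta-1)\le2n\theta$. This proves (a).

For $l\le l_0$, take $f(k)=\mathbf 1\{k\le l\}$ in (4.2). This gives $(\kappa-l_0)\,\mathbb P(K\le l\mid\mathbf j)\le w_l\Delta_l$. Write $\mu_l=G_l/\Delta_l$. It follows that for every $l'\le l_0$,
$$\sum_{l\le l'}\mu_l\,\mathbb P(K\le l\mid\mathbf j)\le r\,\mathbb P(K\le l'\mid\mathbf j).\tag{4.3}$$
The case $l'=l_0$ is the first bound in (b). For the second, the geometric law gives
$$\mathbb E[Q_{\le l_0}^2\mid\mathbf j,K]=\sum_{K\le l\le l_0}\mu_l+2\sum_{K\le l\le l'\le l_0}\mu_l\mu_{l'}.$$
Average over $K$, and apply (4.3) first to the sum over $l$ and then to the sum over $l'$. ∎

### 4.4. Congestion at Small Sets of Queues

We rewrite the product form in continuous coordinates. Set $T_j=\infty$ for inactive servers. Give the remaining coordinates of $T=(T_j)_{j\in J}$ the density proportional to
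$$\exp\Big(-\sum_jT_j^--\sum_{i:\lambda_i>0}\lambda_iM_i\Big),\qquad M_i=\max_{j\in\Gamma(i)}T_j.\tag{4.4}$$
Let $T_{(a)}$ be the $a$th largest coordinate.

**Lemma 4.3.** *Let $\lambda$ be feasible. The decreasing order of $T$ and its number of positive coordinates have the stationary law of $(\mathbf j,K)$. For every $a\ge1$,*
$$\mathbb EQ_{\ge a}=\mathbb E\sum_{i:\lambda_i>0}\lambda_i\big(\min\{0,T_{(a)}\}-M_i\big)^+.\tag{4.5}$$
*Moreover, if $\tau>0$ and $P$ is a Poisson variable of mean $n\tau$ independent of $K$, then*
$$\mathbb P(T_{(a)}<\tau)\le\mathbb P(K-P\le a-1).\tag{4.6}$$

*Proof.* Let $A_t=\{j:T_j>t\}$. The exponent in (4.4) equals
$$-\int_0^\infty\big(\rho n-\lambda(\mathcal U(A_t))\big)\,dt-\int_{-\infty}^0\Delta(A_t)\,dt.$$
Fix the order $\mathbf j$ and the number $K$ of positive coordinates. For $l\le K$ with $F_l>0$, let $\xi_l^+$ be the length of $\{t>0:|A_t|=l\}$. For $K\le l<n$, let $\xi_l^-$ be the length of $\{t<0:|A_t|=l\}$.

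These lengths parametrize $T$ with unit Jacobian, and the exponent is $-\sum F_l\xi^+_l-\sum\Delta_l\xi_l^-$. Integrating them out gives the weight $\prod F_l^{-1}\prod\Delta_l^{-1}$, as in Theorem 4.1. Given $(\mathbf j,K)$, the lengths are independent exponentials with rates $F_l$ and $\Delta_l$.

Hence $\mathbb EQ_{\ge a}=\mathbb E\sum_{l\ge a}G_l\xi_l^-$. The sum equals the integral of $\lambda(\{i:M_i\le t\})$ over $t<\min\{0,T_{(a)}\}$, which gives (4.5). Finally, when $K\ge a$, the variable $T_{(a)}$ is either infinite or a sum of $K-a+1$ independent exponentials with rates at most $n$. This gives (4.6). ∎

The next lemma is the key estimate of this section.

**Lemma 4.4.** *Suppose that $|\mathcal U(A)|\le m$ whenever $|A|\ge a$, and that $u\max\{1/d,\ m/n\}\le1/64$. Then $\Delta(A)>0$ whenever $a\le|A|<n$. If $\lambda$ is feasible, then*
$$\mathbb EQ_{\ge a}\le16u\Big(\frac md+\frac{m^2}n\Big),\tag{4.7}$$
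*and for $0\le\tau\le1$,*
$$\mathbb EQ_{\ge a}\le m\,\mathbb P(T_{(a)}<\tau)+4m\exp\Big(\frac m{2N}-\frac{d\tau}{64}\Big).\tag{4.8}$$

The proof, in Appendix A.2, lowers a level $t$ and follows the number of queues with $M_i\le t$. This number is dominated by a pure death process, with rate $\min\{ds,n\}/16$ in state $s$.

We record one consequence. Let $a_1=\lceil2N\ln d\rceil$, with $d$ large. By (3.3), the first hypothesis holds for $a=a_1$ and $m=6N\ln d$. So when $u\ln d/d$ is small enough, the lemma applies and gives
$$\mathbb EQ_{\ge a_1}=O(Nu\ln^2d/d).\tag{4.9}$$

### 4.5. A One-Dimensional Comparison

Let $Z=Q-K+a$, for a constant $a$. Under any policy, $Z$ increases by one at rate $\rho n$ and decreases by one at rate $n-K$. In steady state, therefore,
$$\rho n\,\mathbb P(Z=z)=\mathbb E[(n-K)\mathbf 1\{Z=z+1\}].\tag{4.10}$$
When $0<\beta<\infty$, we have $\rho\to1$. Multiply (4.10) by $h((z+1)/\omega)$ and sum over $z$. For $h\in C^1_c(\mathbb R)$, this gives
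$$\sigma^2\,\mathbb Eh'(Z/\omega)+\mathbb E\Big[\frac{K-\kappa}\omega\,h(Z/\omega)\Big]\to0.\tag{4.11}$$

**Lemma 4.5.** *Let $Z$ be a real random variable. Suppose that*
$$\mathbb E\big[\sigma^2h'(Z)+(x_\nu(Z)-\beta)h(Z)\big]\ge0$$
*for all nonnegative $h\in C_c^1(\mathbb R)$. Then $\mathbb E[Z+x_\nu(Z)]\le\Psi$. The statement also holds with both inequalities reversed.*

*Proof.* Suppose that $\sigma>0$. Take $h=f/p^*$, with $f\ge0$ in $C^1_c$. The hypothesis becomes $\mathbb E[f'(Z)/p^*(Z)]\ge0$. So the law of $Z$ divided by $p^*$ has a nonpositive distributional derivative, and is a nonincreasing function. Hence $Z$ is stochastically smaller than $Z^*$.

If $\sigma=0$, the hypothesis gives $x_\nu(Z)\ge\beta$ almost surely, so $Z\le Z^*$. In both cases the claim follows because $z+x_\nu(z)$ is nondecreasing. The reversed statement has the same proof. ∎

### 4.6. Completing the Proof of the Upper Bounds in Theorem 3.3

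Let $0<\beta\le\infty$, and take any sequence of vectors $\lambda\in\mathbf\Lambda(u,\rho)$. Apply (3.2) with $\theta=(u\ln^3d/d)^{1/2}$, which tends to zero. For $1\le|A|=l<a_1$, we obtain
$$\frac{\lambda(\mathcal U(A))}n\le e^{\theta-(l-a_0)/N}+\frac{6\theta}{\ln d}.\tag{4.12}$$

Fix $\delta\in(0,\beta)$. Since $\omega\ge N$ and $a_1=o(n)$, the bound (4.12) shows that $\Delta(A)$ is at least a constant multiple of $n$ for $a_0+\delta\omega\le|A|<a_1$. Smaller sets have $|A|<\kappa$, and larger sets are covered by Lemma 4.4. So $\lambda$ is feasible.

In the same range of $l$, write $\gamma_l=e^{-(l-a_0)/N}$. Then, uniformly,
$$\frac{G_l}{\Delta_l}\le(1+o(1))\frac{\gamma_l}{1-\gamma_l}+o\Big(\frac1{\ln d}\Big)=O(1).$$
There are $O(N\ln d)$ such terms. Comparison with an integral gives, uniformly in $\mathbf j$ and in $k\ge a_0+\delta\omega$,
$$\sum_{k\le l<a_1}\frac{G_l}{\Delta_l}\le-N\ln\big(1-e^{-(k-a_0)/N}\big)+o(\omega).\tag{4.13}$$

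Let $l_0=\lfloor a_0+b/2\rfloor$, and write $Q\le Q_{\le l_0}+Q_{\rm mid}+Q_{\ge a_1}$, where $Q_{\rm mid}=\sum_{l_0<l<a_1}q_l$. By (4.9), $\mathbb EQ_{\ge a_1}=o(\omega)$.

**Part (c).** Lemma 4.2 gives $\mathbb EQ_{\le l_0}\le2n/b=o(\omega)$, and (4.13) gives $\mathbb EQ_{\rm mid}=o(\omega)$. This proves (c).

**Part (b).** Put $X_n=(K-a_0)/\omega$ and $Y_n=Q/\omega$. By Lemma 4.2, both $X_n$ and $Q_{\le l_0}/\omega$ are bounded in $L^2$. By (4.13), so is $Q_{\rm mid}/\omega$. Hence $X_n$ and $Y_n$ are uniformly integrable. Pass to a subsequence along which $(X_n,Y_n)$ converges in law to $(X,Y)$, and let $Z=Y-X$.

Condition on $(\mathbf j,K)$, with $K\ge a_0+\delta\omega$. The sum $\sum_{l<a_1}q_l$ then has mean bounded by (4.13) with $k=K$, and has variance $O(\omega)$. Apply Chebyshev's inequality and let $\delta\downarrow0$. We find that
$$Y\le-\nu\ln(1-e^{-X/\nu})\quad\text{on }\{X>0\},$$
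where the right side is read as 0 if $\nu=0$. Rearranging gives $X\le x_\nu(Z)$. This also holds on $\{X\le0\}$, because $x_\nu\ge0$.

By (4.11), $\mathbb E[\sigma^2h'(Z)+(X-\beta)h(Z)]=0$. So the hypothesis of Lemma 4.5 holds, and
$$\lim\mathbb EY_n=\mathbb E[Z+X]\le\mathbb E[Z+x_\nu(Z)]\le\Psi.$$
Since $\mathbb E(W)=\omega\,\mathbb EY_n/(\rho n)$, the upper bound in (b) follows. ∎

## 5. The Lower Bound for All Architectures and Policies

### 5.1. The Main Idea

Every graph can be made to lose about $a_0$ servers. This is enough when $\nu=0$. When $\nu>0$, we must also show that mismatch is unavoidable. A structured graph might allow a policy to keep a few idle servers that cover the queues unusually well.

We rule this out in two steps. First, such structure would let the demand waste many more servers, so a stable design must contain a quasirandom instance. Second, most matches involve recent arrivals and recent completions. These form random sets, and in a quasirandom graph no subset of a random set covers unusually well.

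### 5.2. Lost Servers

**Lemma 5.1.** *In a bipartite graph, let the nodes of $S$ have on average at most $\bar d$ neighbors in $B$. For $1\le c\le|B|$, there is a $c$-element subset of $B$ with no edge to at least*
$$|S|\bigg(\Big(1-\frac{\bar d}{|B|-c+1}\Big)^+\bigg)^c$$
*nodes of $S$.*

*Proof.* A node with $x$ neighbors in $B$ misses a uniformly random $c$-subset with probability $\prod_{l<c}(1-x/(|B|-l))^+$. This function of $x$ is convex and nonincreasing. Apply Jensen's inequality. ∎

**Lemma 5.2.** *Under the assumptions of Theorem 3.3, every graph of average degree at most $d$ has a separated pair $(S_0,A_0)$ with $|A_0|\ge a_0-o(\omega)$.*

*Proof.* If $N\le\ln n$, then $a_0=o(\omega)$ and we take $A_0=\emptyset$. Otherwise, for $c\le a_0$,
$$-c\ln\Big(1-\frac d{n-c+1}\Big)=\frac cN\Big(1+O\Big(\frac{\ln u}d+\frac1N\Big)\Big).$$
This is at most $\ln u$ for some $c=a_0-O(N\ln^2u/d+\ln u+1)=a_0-o(\omega)$. Apply Lemma 5.1 with $S=I$ and $B=J$. ∎

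If $\beta<0$, then $|A_0|\ge\kappa$ for large $n$. This proves Theorem 3.3(a).

### 5.3. A Quasirandom Hard Instance

For $S\subset I$ and $B\subset J$, define the *deficiency*
$$\operatorname{def}(S,B)=\frac{|S||B|}N-\#\{\text{edges between }S\text{ and }B\}.$$

**Lemma 5.3.** *Under the assumptions of Theorem 3.3(b), let $\nu>0$. Consider graphs of average degree at most $d$ that have no separated pair with $|A|\ge\kappa$. Then there are separated pairs $(S_0,A_0)$, and positive numbers $\eta\to0$, such that $|A_0|\ge a_0-o(N)$ and*
$$|\operatorname{def}(S,B)|\le\eta\,d\,|S_0|\qquad\text{for all }S\subset S_0,\ B\subset J.\tag{5.1}$$

The proof is in Appendix A.3.

### 5.4. Coverage by Random Sets

Restrict the graph to $S_0\cup J$, and let $(V,V')$ be either $(S_0,J)$ or $(J,S_0)$. The right side of (5.1) equals $\eta|V||V'|/N$, so the two cases are symmetric.

Call a node of $V$ *heavy* if it has more than $2|V'|/N$ neighbors. By (5.1), at most $\eta|V|$ nodes of $V$ are heavy. Note that $N\to\infty$, because $\nu>0$.

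**Lemma 5.4.** *Fix $L>0$. Draw a Poisson number, of mean at most $LN$, of independent uniform points of $V$. With probability $1-o(1)$, every set $A$ of non-heavy nodes among these points satisfies*
$$|\Gamma(A)|\le|V'|\big(1-e^{-|A|/N}+o(1)\big).$$

*Proof.* For a sequence $v_1,\dots,v_k$ in $V$, let $B_r=V'\setminus\Gamma(\{v_1,\dots,v_r\})$. Call step $r+1$ *bad* if $v_{r+1}$ has more than $(|B_r|+\sqrt\eta\,|V'|)/N$ neighbors in $B_r$. By (5.1), at most $\sqrt\eta\,|V|$ choices of $v_{r+1}$ are bad.

Let $\zeta=(\ln(1/\eta))^{-1/2}$. A sequence of $k$ independent uniform points has more than $\zeta N$ bad steps with probability at most $2^k\eta^{\zeta N/2}$. So the expected number of subsequences of the sample with more than $\zeta N$ bad steps is at most
$$\sum_k\frac{(LN)^k}{k!}\,2^k\eta^{\zeta N/2}=e^{2LN}\eta^{\zeta N/2}\to0.$$
With probability $1-o(1)$, there is no such subsequence and the sample has at most $2LN$ points.

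On this event, consider a subsequence of $k$ non-heavy nodes. Each bad step covers at most $2|V'|/N$ nodes. Induction on $r$ gives
$$\frac{|B_k|}{|V'|}\ge\Big(1-\frac1N\Big)^k-\frac{k\sqrt\eta}N-2\zeta=e^{-k/N}-o(1).\qquad∎$$

### 5.5. Completing the Proof of Theorem 3.3

Let $0<\beta<\infty$, and take any sequence of graphs. We may assume that no separated pair has $|A|\ge\kappa$, since otherwise the worst-case delay is infinite. Take $(S_0,A_0)$ from Lemma 5.2 if $\nu=0$, and from Lemma 5.3 if $\nu>0$. Shrink $A_0$ if necessary, so that $|A_0|=a_0-o(\omega)$. Spread the load evenly over $S_0$.

Take any sequence of policies. We may assume that $\rho n\,\mathbb E(W)/\omega$ converges to a finite limit $w$. We must show that $w\ge\Psi$.

**Time Averages.** Let $K'=K-|A_0|\ge0$. For each $n$, the laws of $(K'(t),Q(t))$ averaged over $t\in[0,\mathcal T]$ are tight. Let $\mathbb P_n$ be a limit point as $\mathcal T\to\infty$. Below, time averages are taken along the corresponding horizons.

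Upcrossings and downcrossings of a level differ in number by at most one. So $\mathbb P_n$ satisfies (4.10). Summing that identity over $z$ gives $\mathbb E_nK'=\kappa-|A_0|=(\beta+o(1))\omega$.

Pass to a subsequence along which $(K',Q)/\omega$ converges in law to $(X,Y)$, and let $Z=Y-X$. Fatou's lemma gives $\mathbb EX\le\beta$ and $\mathbb EY\le w$. Applied to (4.11), it also gives
$$\mathbb E\big[\sigma^2h'(Z)+(X-\beta)h(Z)\big]\le0\qquad\text{for all nonnegative }h\in C_c^1.\tag{5.2}$$

It now suffices to prove that
$$\mathbb E[X\mid Z]\ge x_\nu(Z).\tag{5.3}$$
Indeed, (5.2), (5.3) and the reversed form of Lemma 4.5 then give
$$w\ge\mathbb E[Z+X]\ge\mathbb E[Z+x_\nu(Z)]\ge\Psi.$$
If $\nu=0$, then (5.3) holds because $X,Y\ge0$. From now on let $\nu>0$, so that $\omega=O(N)$.

**Regular Jobs.** Fix $L>0$ and put $\delta=L/d$. Call a job *regular* if:

- its queue and its server are not heavy;
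- it waits at most $\delta$; and
- its server completed a previous job at most $\delta$ before starting this one.

Jobs at heavy queues or heavy servers occur at long-run rate $O(\eta n)$. Each wait longer than $\delta$ contributes at least $\delta$ to $\int Q\,dt$. Each idle period longer than $\delta$ contributes at least $\delta$ to $\int K'dt$. Only $n$ jobs can be the first at their server. So irregular jobs occur at rate at most $o(n)+O(\omega/\delta)=o(n)+O(n/L)$.

**Charging.** Let $A_t$ be the set of idle non-heavy servers whose last completion was in $[t-\delta,t]$. Let $S_t$ be the set of non-heavy queues that hold a waiting job which arrived in $[t-\delta,t]$.

Charge each regular job to the later of two events: its own arrival, and the completion that freed its server. If this event occurs at time $t$, it is either an arrival at a queue in $\Gamma(A_{t-})$ or a completion at a server in $\Gamma(S_{t-})$. It occurs at most $\delta$ after the job's arrival. No event is charged twice.

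Let $h:\mathbb R\to[0,1]$ be Lipschitz, and define
$$h_t=h\big((Q(t-)-K'(t-))/\omega\big),\qquad\bar h_t=\sup_{t-\delta\le v\le t}h_v.$$
Weight each job by the value of $h_t$ at its arrival. Taking compensators gives
$$\rho n\,\mathbb E\int_0^{\mathcal T}h_t\,dt\le\mathbb E\int_0^{\mathcal T+\delta}\bar h_t\big[\lambda(\Gamma(A_t))+|\Gamma(S_t)|\big]\,dt+\mathbb E\,\mathcal I(\mathcal T),\tag{5.4}$$
where $\mathcal I(\mathcal T)$ counts the irregular jobs that arrive by time $\mathcal T$.

The process $Q-K'$ has drift $K-\kappa$ and unit jumps at total rate at most $2n$. By Doob's inequality, the time average of $\mathbb E(\bar h_t-h_t)$ is $O(\sqrt{n\delta}/\omega+\delta)=o(1)$. The bracket in (5.4) is at most $2n$. So replacing $\bar h_t$ by $h_t$ changes the time average by $o(n)$.

**Coverage.** Generate service completions from independent unit-rate Poisson clocks at the servers. Every server in $A_t$ had a tick in $[t-\delta,t]$, and the number of ticks in this interval has mean at most $LN$. Every queue in $S_t$ had an arrival in the same interval, and the number of arrivals has mean at most $LN$. Also $|A_t|\le K'(t)$ and $|S_t|\le Q(t)$. By Lemma 5.4, with probability $1-o(1)$ uniformly in $t$ and in the policy,
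$$\lambda(\Gamma(A_t))+|\Gamma(S_t)|\le n\big(2-e^{-K'(t)/N}-e^{-Q(t)/N}+o(1)\big).$$

Divide (5.4) by $n\mathcal T$. Let $\mathcal T$, then $n$, then $L$ tend to infinity. We obtain
$$\mathbb E\big[h(Z)\big(e^{-X/\nu}+e^{-Y/\nu}-1\big)\big]\le0.$$
Since $h$ is arbitrary and $Y=X+Z$, it follows that
$$\mathbb E[e^{-X/\nu}\mid Z]\le\frac1{1+e^{-Z/\nu}}=e^{-x_\nu(Z)/\nu}.$$
Jensen's inequality now gives (5.3). This completes the proof of Theorem 3.3. ∎

## 6. Summary and Future Research

In heavy traffic, an architecture of degree $d$ facing rates up to $u$ loses $(n/d)\ln u$ servers. The remaining spare capacity must absorb both mismatch and ordinary fluctuations. Formula (3.4) gives the least possible delay in the critical regime, and a random graph under FCFS-ALIS attains it.

Three questions remain open.

1. What is the exact minimax delay when $u$ is bounded and $d=O(\sqrt n)$? Our upper bound still holds, but Lemma 5.3 needs $u\to\infty$.
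2. What is the best exponent in Theorem 3.5(a)? We do not claim that FCFS-ALIS is optimal far from the critical regime.
3. Does Theorem 3.3 hold for the longest-queue heuristic of [TX17]? And what replaces (3.4) for general job sizes? Our upper bounds rely on the product form and cover neither case.

## References

[AAGK17] R. Anderson, I. Ashlagi, D. Gamarnik, Y. Kanoria. Efficient dynamic barter exchange. *Operations Research* 65(6), 2017.

[ABV18] U. Ayesta, T. Bodas, I. M. Verloop. On a unifying product form framework for redundancy models. *Performance Evaluation* 127–128, 2018.

[AKRW18] I. Adan, I. Kleiner, R. Righter, G. Weiss. FCFS parallel service systems and matching models. *Performance Evaluation* 127–128, 2018.

[AW14] I. Adan, G. Weiss. A skill based parallel service system under FCFS-ALIS: steady state, overloads, and abandonments. *Stochastic Systems* 4(1), 2014.

[CBL20] E. Cardinaels, S. Borst, J. van Leeuwaarden. Heavy-traffic universality of redundancy systems with assignment constraints. arXiv:2005.14566.

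[CTZ11] M. Chou, C.-P. Teo, H. Zheng. Process flexibility revisited: the graph expander and its applications. *Operations Research* 59(5), 2011.

[CZZ15] X. Chen, J. Zhang, Y. Zhou. Optimal sparse designs for process flexibility via probabilistic expanders. *Operations Research* 63(5), 2015.

[GF25] D. Goldsztajn, A. Ferragut. Geometric lower bounds for the steady-state occupancy of processing networks with limited connectivity. arXiv:2505.08974.

[GR20] K. Gardner, R. Righter. Product forms for FCFS queueing models with arbitrary server-job compatibilities: an overview. arXiv:2006.05979.

[Har60] T. E. Harris. A lower bound for the critical probability in a certain percolation process. *Proc. Cambridge Philos. Soc.* 56, 1960.

[HV18] T. Hellemans, B. Van Houdt. On the power-of-$d$-choices with least loaded server selection. *Proc. ACM Meas. Anal. Comput. Syst.* 2(2), 2018.

[HW81] S. Halfin, W. Whitt. Heavy-traffic limits for queues with many exponential servers. *Operations Research* 29(3), 1981.

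[JG95] W. Jordan, S. Graves. Principles on the benefits of manufacturing process flexibility. *Management Science* 41(4), 1995.

[KST54] T. Kővári, V. Sós, P. Turán. On a problem of K. Zarankiewicz. *Colloquium Mathematicum* 3, 1954.

[LNWX26] W. Li, X. Niu, Y. Wei, J. Xu. Optimality of random regular graphs in sparse network designs. arXiv:2606.14995.

[MBL18] D. Mukherjee, S. Borst, J. van Leeuwaarden. Asymptotically optimal load balancing topologies. *Proc. ACM Meas. Anal. Comput. Syst.* 2(1), 2018.

[RT00] J. Radhakrishnan, A. Ta-Shma. Bounds for dispersers, extractors, and depth-two superconcentrators. *SIAM J. Discrete Math.* 13(1), 2000.

[TX17] J. N. Tsitsiklis, K. Xu. Flexible queueing architectures. *Operations Research* 65(5), 2017. arXiv:1505.07648.

[WW05] R. Wallace, W. Whitt. A staffing algorithm for call centers with skill-based routing. *Manufacturing & Service Operations Management* 7(4), 2005.

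[WZS20] W. Weng, X. Zhou, R. Srikant. Optimal load balancing in bipartite graphs. arXiv:2008.08830.

## Appendix A. Proofs

### A.1. Proof of Lemma 3.2

Fix $s\ge1$ and let $k=\lfloor\min\{ds,n\}/4\rfloor$. The probability that some $s$ queues have all their neighbors in a set of $k$ servers is at most
$$\binom ns\binom nk\Big(\frac kn\Big)^{ds}\le\Big(\frac{en}s\Big)^se^k\Big(\frac kn\Big)^{3ds/4}\le\Big[\frac{en}s\Big(\frac kn\Big)^{d/2}\Big]^s\le(ed2^{-d})^s.$$
Here we used $k\le ds/4$ and $k\le n/4$. Summing over $s$ shows that (3.1) fails with probability at most $3d2^{-d}$.

For a fixed set $A$ of size $l$, the variable $|\mathcal U(A)|$ is binomial with mean at most $ne^{-l/N}$. Since $e^\theta-1\le\theta e^\theta$, the Chernoff bound shows that it exceeds the right side of (3.2) with probability at most $(en/l)^{-2l}$. Apply this with the minimizing value of $\theta$. A union bound shows that (3.2) fails with probability at most $\sum_{l=1}^n(l/(en))^l\le1/n$. ∎

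### A.2. Proof of Lemma 4.4

We may take $m$ to be an integer. For $1\le s\le m$, the hypothesis gives $us\le\min\{ds,n\}/64$. By (3.1), every set $S$ of $s$ queues therefore satisfies
$$\tfrac12\big(|\Gamma(S)|-s\big)-\lambda(S)\ge R(s),\qquad\text{where }R(s)=\tfrac1{16}\min\{ds,n\}.\tag{A.1}$$
If $a\le|A|<n$, then $\mathcal U(A)$ has at most $m$ queues, and its neighbors lie outside $A$. So $\Delta(A)>0$, which is the first claim.

**Conditioning.** Fix $\tau\in[0,1]$, and let
$$\gamma=\min\{T_{(a)},\tau\},\qquad A=\{j:T_j\ge\gamma\},\qquad S=\mathcal U(A).$$
Then $|A|\ge a$, so $|S|\le m$. Condition on $A$ and on $(T_j)_{j\in A}$, which together determine $\gamma$. The other coordinates have density proportional to
$$\exp\Big(-\sum_{j\notin A}T_j^--\sum_{i\in S}\lambda_iM_i\Big)\quad\text{on }(-\infty,\gamma)^{J\setminus A}.$$
Only queues in $S$ contribute to (4.5), and queue $i$ contributes $\lambda_i(\gamma-M_i-\gamma^+)^+$.

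Let $y_1>\dots>y_r$ be the distinct values of $M_i$ for $i\in S$, and put $y_0=\gamma$. Let $S_k=\{i\in S:M_i\le y_k\}$, with $S_{r+1}=\emptyset$. Each $y_k$ is the coordinate of a unique server $v_k$. Condition also on $(v_1,\dots,v_r)$. This determines the sets $S_k$, because $S_1=S$ and $S_{k+1}=S_k\setminus\Gamma(v_k)$.

The set $\Gamma(S_k)\setminus\Gamma(S_{k+1})$ contains $v_k$. Let $b_k$ be its size. Apart from $y_0>y_1>\dots>y_r$, the only constraint imposed by the conditioning is that the other $b_k-1$ members of this set have coordinates below $y_k$. Integrating those coordinates out, we find that $(y_1,\dots,y_r)$ has density proportional to
$$\prod_{k=1}^re^{-y_k^-}\,\Theta(y_k)^{b_k-1}\,e^{-\lambda(S_k\setminus S_{k+1})y_k},\qquad\Theta(y)=\int_{-\infty}^ye^{-t^-}dt.$$
We have $\Theta(y)=e^y$ for $y\le0$, and $\Theta(y)=1+y$ for $y>0$. So $(\ln\Theta)'\ge1/2$ on $(-\infty,1]$.

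**Domination.** Change variables to the gaps $z_k=y_{k-1}-y_k>0$. Increasing $z_k$ lowers $y_k,\dots,y_r$ by the same amount. Also $\sum_{k'\ge k}b_{k'}=|\Gamma(S_k)|$ and $r-k+1\le|S_k|$. By (A.1), the derivative of the log-density in $z_k$ is therefore at most $-R(|S_k|)$.

So the density of the gaps is a product of exponential densities with rates $R(|S_k|)$, times a function that is nonincreasing in every coordinate. Harris's inequality [Har60] says that, under a product measure, a nondecreasing and a nonincreasing function have nonpositive covariance. Hence the gaps are stochastically dominated by these independent exponentials.

Rank the queues of $S$ by increasing $M_i$. If $i$ has rank $s$ and $M_i=y_k$, then $|S_1|>\dots>|S_k|\ge s$. So $\gamma-M_i$ is stochastically dominated by
$$D_s=\sum_{s'=s}^m\frac{E_{s'}}{R(s')},$$
where the $E_{s'}$ are independent unit exponentials. The conditional mean of the sum in (4.5) is thus at most
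$$u\sum_{s=1}^m\mathbb E(D_s-\gamma^+)^+,\tag{A.2}$$
with $\gamma$ held fixed.

**Estimates.** We have $1/R(s)\le16/(ds)+16/n$. So (A.2) is at most
$$u\sum_{s=1}^m\frac s{R(s)}\le16u\Big(\frac md+\frac{m^2}n\Big).$$
This proves (4.7). By hypothesis, this quantity is also at most $m$.

Next let $\theta=d/64$, so that $\theta/R(s)\le\frac14(1/s+1/N)\le\frac12$. Since $(1-y)^{-1}\le e^{2y}$ on $[0,1/2]$,
$$\mathbb Ee^{\theta D_s}\le(em/s)^{1/2}e^{m/(2N)},\qquad\text{and so}\qquad\sum_{s=1}^m\mathbb Ee^{\theta D_s}\le4m\,e^{m/(2N)}.$$
On the event $\{T_{(a)}\ge\tau\}$ we have $\gamma=\tau$. Using $y^+\le e^{\theta y}/\theta$ and $u\le\theta$, we bound (A.2) there by $4m\,e^{m/(2N)-\theta\tau}$. On the complement we use the bound $m$. This proves (4.8). ∎

### A.3. Proof of Lemma 5.3

Fix a small $\gamma>0$ and put $t=\ln u-\gamma$. We have $t\to\infty$ and $t^2/d\to0$. Since $\nu>0$, the number $N$ is at least a constant multiple of $\sqrt n$, and $\kappa\le(t+c_1)N$ for some constant $c_1>0$. The hypothesis of the lemma therefore implies that
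$$|A|\ge(t+c_1)N\ \Longrightarrow\ |\mathcal U(A)|<ne^{-t}.\tag{A.3}$$

**Step 1: Sparse pairs are small.** Fix $\delta>0$ and let $c_2=e^{c_1+3}$. We claim that the following holds for large $n$, for all $0\le k\le t$ and $0\le\eta\le1$. Suppose that
$$|A|\ge(t-k-1)N,\qquad S\subset\mathcal U(A),\qquad|B|\ge\delta n,\qquad\operatorname{def}(S,B)\ge\eta|S||B|/N.$$
Then
$$|S|\le c_2\,ne^{k-t-\eta k}.\tag{A.4}$$

To see this, shrink $A$ so that $|A|\le tN$. Apply Lemma 5.1 to $S$ and $B\setminus A$, with $c=\lceil(k+c_1+1)N\rceil$ and $\bar d=(1-\eta)|B|/N$. We obtain a set $A'\subset B\setminus A$ of size $c$ that has no edge to at least
$$|S|\exp\Big(-(1-\eta)(k+c_1+2)\Big(1+O\Big(\frac t{\delta d}+\frac1N\Big)\Big)\Big)\ge\frac{|S|\,e^{-(1-\eta)k}}{c_2}$$
queues of $S$. Applying (A.3) to $A\cup A'$ gives (A.4).

**Step 2: A random separated pair.** Let $\chi_i$ be the degree of queue $i$ divided by $d$, and let $I'=\{i:\chi_i>1-t^{-1/2}\}$. Apply Step 1 to $S=I\setminus I'$, with $k=t$, $A=\emptyset$, $B=J$ and $\eta=t^{-1/2}$. This gives $n-|I'|\le c_2ne^{-\sqrt t}$. Since $\sum_i\chi_i\le n$, it follows that
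$$\sum_{i\in I'}(\chi_i-1)\le n-|I'|=o(n/t).\tag{A.5}$$

For $s\le t$, let $A(s)$ contain each server independently with probability $1-e^{-s/d}$. Put $U(s)=I'\cap\mathcal U(A(s))$. By the Chernoff bound, $|A(s)|\ge(s-\gamma)N$ except with probability $o(n^{-3})$. By (A.5) and Jensen's inequality,
$$v:=\mathbb E|U(t)|=\sum_{i\in I'}e^{-t\chi_i}\ge(1-o(1))\,ne^{-t}.\tag{A.6}$$

For $U\subset I$, let $D(U)=\max\{\operatorname{def}(S,B):S\subset U,\ B\subset J\}$. The next step shows that
$$\mathbb E\,D(U(t))=o(dv).\tag{A.7}$$

**Step 3: Amplification.** The estimate (A.4) is useful only for large $k$, that is, for sets well before the final stage $U(t)$. We transfer it to $U(t)$ by resampling the last $k$ units many times.

Fix constants $\eta\in(0,1)$, $k>0$ and an integer $m$. Let $V=U(t-k)$. Let $C_1,\dots,C_m$ be independent copies of $A(k)$, independent of $A(t-k)$. Each set $V_r=V\cap\mathcal U(C_r)$ has the law of $U(t)$. Choose $S_r\subset V_r$ and $B_r\subset J$ that attain $D(V_r)$. The sets $B_1,\dots,B_m$ divide $J$ into at most $2^m$ atoms.

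Suppose that $|A(t-k)|\ge(t-k-1)N$, and use Step 1 with $\delta=\eta2^{-m}$. For an atom $B$ with $|B|\ge\delta n$, and any $S\subset V$,
$$\operatorname{def}(S,B)\le\big(\eta|V|+c_2ne^{k-t-\eta k}\big)\,|B|/N.$$
The smaller atoms have total size at most $\eta n$, and each satisfies $\operatorname{def}(S,B)\le|V||B|/N$. Summing over all atoms gives
$$\sum_B\max_{S\subset V}\operatorname{def}(S,B)\le d\,\big(2\eta|V|+c_2ne^{k-t-\eta k}\big).\tag{A.8}$$

Let $\phi_B(i)=\#\{r:i\in S_r,\ B\subset B_r\}$ and $\psi(i)=\#\{r:i\in V_r\}$. Then $\phi_B\le\psi$, and
$$\sum_{r=1}^mD(V_r)=\sum_B\sum_{i\in V}\phi_B(i)\operatorname{def}(\{i\},B).$$
Given $V$, each $\psi(i)$ with $i\in V$ is binomial. Its mean is $me^{-k\chi_i}$, which for large $n$ is at most $\mu:=2me^{-k}$. Hence $\mathbb E[(\psi(i)-\mu)^+\mid V]\le\sqrt\mu$.

Write $\phi_B=\min\{\phi_B,\mu\}+(\phi_B-\mu)^+$. A linear function on $[0,1]^V$ attains its maximum at a vertex. So the first part contributes at most $\mu$ times the left side of (A.8). The second part contributes at most $d\sum_{i\in V}(\psi(i)-\mu)^+$, because $\operatorname{def}(\{i\},B)\le|B|/N$. Take expectations and divide by $m=\mu e^k/2$ to get
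$$\mathbb E\,D(U(t))\le2d\Big[\big(2\eta+\mu^{-1/2}\big)\,e^{-k}\,\mathbb E|V|+c_2e^{-\eta k}\,ne^{-t}\Big]+o(1).$$
The last term accounts for the event that $A(t-k)$ is too small.

By considering the cases $\chi_i\ge1$ and $\chi_i<1$, we see that $e^{-k-(t-k)\chi_i}\le e^{-t}+e^{-t\chi_i}$. So $e^{-k}\,\mathbb E|V|\le ne^{-t}+v\le3v$ for large $n$. Choose $\eta$ small, then $k$ large, then $m$ large. This proves (A.7).

**Step 4: Selection.** For $S\subset U$ and $B\subset J$,
$$\operatorname{def}(U,J)=\operatorname{def}(S,B)+\operatorname{def}(S,J\setminus B)+\operatorname{def}(U\setminus S,J).$$
Therefore
$$\|U\|:=\max_{S\subset U,\,B\subset J}|\operatorname{def}(S,B)|\le2D(U)-\operatorname{def}(U,J).$$
By (A.5) and (A.6),
$$-\mathbb E\operatorname{def}(U(t),J)=d\sum_{i\in I'}(\chi_i-1)e^{-t\chi_i}\le de^{-t}\sum_{i\in I'}(\chi_i-1)\le o(dv).$$
Together with (A.7), this gives $\mathbb E\|U(t)\|=o(dv)$. So the random variable
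$$\Big(|U(t)|-\frac{\|U(t)\|}{\gamma d}\Big)\,\mathbf 1\{|A(t)|\ge(t-\gamma)N\}$$
has mean at least $(1-o(1))v$. By (A.6), this is at least $n/u$ for large $n$, because $e^{-t}=e^\gamma/u$.

Take a realization in which the variable is at least $n/u$, and set $S_0=U(t)$ and $A_0=A(t)$. This pair is separated, $|A_0|\ge a_0-2\gamma N$, and (5.1) holds with $\eta=\gamma$. Finally, let $\gamma$ tend to zero sufficiently slowly with $n$. ∎

### A.4. Proof of Theorem 3.5

Write $\epsilon=1-\rho$. Implied constants are absolute, and $C$ is taken sufficiently large.

**Part (a).** Since $\rho\ge1/2$, it suffices to show that
$$\mathbb EQ=O\Big(Ne^{-c\epsilon d}+\frac n\kappa\,e^{-c\kappa^2/n}\Big).$$
Let $a=\lceil\kappa/2\rceil$ and $C_1=2^{13}$. Whenever $\lambda$ is feasible, Lemma 4.2 with $\theta=\kappa/(4n)$ gives
$$\mathbb EQ_{\le a-1}\le\frac{2n}\kappa\,e^{-\kappa^2/(16n)}.$$
It remains to check feasibility and to bound $\mathbb EQ_{\ge a}$.

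*Case 1: $\epsilon d\ge C_1\ln d$.* By (3.3), any $a$ servers miss at most $m=16N\ln(1/\epsilon)$ queues. Since $d\ge Cu\ln(1/\epsilon)$, Lemma 4.4 applies, and $\lambda$ is feasible. Also $\ln(1/\epsilon)\le\ln d\le\epsilon d/C_1$. Hence $m\le\kappa$ and $m/(2N)\le\epsilon d/1024$.

Take $\tau=\epsilon/8$. By (4.6) and Lemma 4.2(a), with $\theta=\kappa/(8n)$,
$$\mathbb P(T_{(a)}<\tau)\le\exp\Big(-\frac{\theta\kappa}2+n\theta^2+\frac{\theta\kappa}4\Big)=e^{-\kappa^2/(64n)}.$$
Then (4.8) gives
$$\mathbb EQ_{\ge a}\le\kappa\,e^{-\kappa^2/(64n)}+4n\,e^{-\epsilon d/1024}=O\Big(\frac n\kappa\,e^{-\kappa^2/(128n)}\Big)+O\big(Ne^{-\epsilon d/2048}\big).$$

*Case 2: $\epsilon d<C_1\ln d$.* Since $\ln u\le\epsilon d/C$, we have $u\le\sqrt d$. For $a\le|A|=l<a_1$, the bound (3.3) gives
$$\frac{\lambda(\mathcal U(A))}n\le ue^{-l/(2N)}+\frac{4u\ln(ed)}d\le e^{-l/(4N)}+\frac{4\ln(ed)}{\sqrt d}\le\frac14.$$
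So $\Delta(A)\ge n/2$ in this range. Together with Lemma 4.4 at $a_1$, this shows that $\lambda$ is feasible. Summing $G_l/\Delta_l$ over $a\le l<a_1$ and adding (4.9), we obtain
$$\mathbb EQ_{\ge a}=O\big(Ne^{-\epsilon d/8}+Nd^{-1/2}\ln^2d\big).$$
Finally, $d^{-1/2}\ln^2d=O(d^{-1/3})$, and $d^{-1/3}\le e^{-\epsilon d/(3C_1)}$ in this case. This proves (a).

**Part (b).** Let $d\le n/4$ and $s\le\lceil n/2\rceil$. By Lemma 5.1, on either side of the graph some $s$ nodes miss at least a fraction $e^{-4sd/n}$ of the other side. When $s=1$, they miss at least a fraction $3/4$.

Suppose that $d\le\ln u/(8\epsilon)$, and choose $s=\lceil\epsilon n\rceil$ servers. Either $s=1$ or $s\le2\epsilon n$. In both cases these servers miss at least $n/u$ queues.

Suppose instead that $d\le u\ln(1/\epsilon)/8$, and choose $s=\lceil n/u\rceil$ queues. In the same way, they miss at least $\epsilon n$ servers.

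In either case there is a separated pair with $|A|\ge\kappa$, so $W^*=\infty$. ∎
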